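\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\f}{\varphi}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\is}[2]{[#1\,{=}\,#2]}

\title{Frame definability in finitely-valued modal logics:\\ a short proof by decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two main results of Badia, Caicedo and Noguera on crisp frames: (1) every class of frames definable in the modal logic of a finite lattice algebra is classically definable, and (2) the converse holds when the algebra interprets a Boolean algebra. Instead of encoding many-valued valuations as special classical ones, we decode every classical valuation. This removes the auxiliary axioms, the locality theorem and the truncation and extension of models from the proof of (1). For (2) we use homomorphisms onto the two-element algebra. One elementary computation supplies them for finite pseudocomplemented lattices and for finite Heyting, MV- and BL-algebras.

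\medskip
\noindent\emph{Keywords:} many-valued logics, modal logics, frame definability, finite lattices.
\end{abstract}

\section{Introduction}

A modal formula defines a class of frames by being true in them under all valuations. For two-valued valuations, the Goldblatt--Thomason theorem~\cite{GT} describes the elementary classes that arise in this way. In the many-valued modal logics of Segerberg~\cite{Seg} and Fitting~\cite{Fit}, the same frames carry more valuations and the language may have more connectives, so one may ask whether the definable classes change.

Thomason~\cite{Tho} showed, for a family of finitely-valued modal logics, that no new classes appear. Teheux~\cite{Teh} proved a Goldblatt--Thomason theorem for the finitely-valued \L ukasiewicz modal logics. Badia, Caicedo and Noguera~\cite{BCN} then established two general results for a finite lattice algebra $\A$: (1) every $\A$-definable class of frames is classically definable, and (2) if $\A$ interprets a Boolean algebra via a term $t$, then each classical formula $\f$ defines the same class as the $\A$-valued formula $t(\f)$. For later work on frames with a many-valued accessibility relation, see~\cite{BCM}.

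Our aim is to simplify the proof in~\cite{BCN}, which is the simplest we know of. There, (1) is proved by encoding $\A$-valued models as classical ones. Not every classical model is a code, whereas validity in a frame quantifies over all of them. Hence the codes are axiomatized, and the translated formula is guarded by these axioms up to its modal depth. A model of the guard is then truncated, extended to a genuine code, and compared with that code through the locality theorem for modal formulas.

We let the map on valuations run the other way. Every classical valuation is \emph{decoded} into an $\A$-valued one, and every $\A$-valued valuation is obtained. None of the steps just listed is then needed, and (1) follows from one induction on truth tables. Result (2) likewise follows from a surjection between valuations. Finally, the examples of (2) are treated in~\cite{BCN} separately, by the theory of regular elements, by subdirect representation of MV-algebras, and by a theorem on BL-algebras. We replace these three arguments by one direct computation.

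Several ingredients are borrowed. Expressing ``$\f$ has value $a$'' by a classical formula is the method of~\cite{Tho,BCN}, and listing the types realized by the successors of a world is familiar from Fine's normal forms~\cite{Fine}. Codings in which every string of bits denotes a value are used in propositional satisfiability (see~\cite{AM}); what we add is that such a coding disposes of the difficulty about frame validity. Our proof of (2) is a compression of \cite[Props.~13 and~14]{BCN} into one step, and the underlying use of lattice homomorphisms is also standard in multi-valued model checking (see~\cite{JKKP}). Numbered references to~\cite{BCN} follow the arXiv version, and none of its results is assumed.

We fix notation in \S\ref{pre} and construct the translation in \S\ref{trans}. Results (1) and (2) are proved in \S\ref{one} and \S\ref{two}. The examples are verified in \S\ref{examples}, and \S\ref{related} collects consequences, including the guarded form of (1). We close in \S\ref{con} with a comment on the hypothesis of (2).

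\section{Preliminaries}\label{pre}

Throughout, $\A$ is a \emph{finite lattice algebra}: a finite lattice, not necessarily distributive, with any further finitary operations. Its bounds are $0$ and $1$. Given a denumerable set $\tau$ of variables, $\Fm_\A(\tau)$ is the set of formulas built with $\Diamond$, $\Box$ and a connective for each operation of $\A$.

A \emph{frame} is a pair $\F=\langle W,R\rangle$ with $W\neq\emptyset$ and $R\subseteq W^2$. An \emph{$\A$-valuation} on $\F$ is a map $V\colon\tau\times W\to A$. It gives values to formulas by
\begin{align*}
\val{p}^V_w&=V(p,w), &
\val{{\circ}(\psi_1,\dots,\psi_n)}^V_w&={\circ}^\A(\val{\psi_1}^V_w,\dots,\val{\psi_n}^V_w),\\
\val{\Diamond\psi}^V_w&=\sup\{\val{\psi}^V_v\mid Rwv\}, &
\val{\Box\psi}^V_w&=\inf\{\val{\psi}^V_v\mid Rwv\},
\end{align*}
where $\sup\emptyset=0$ and $\inf\emptyset=1$. A formula $\f$ is \emph{globally true} under $V$ if it has value $1$ at every world. It is \emph{$\A$-valid} in $\F$, written $\F\models_\A\f$, if it is globally true under every $\A$-valuation on $\F$. A formula, or a set of formulas, \emph{$\A$-defines} the class of frames in which it is $\A$-valid. Such classes are called \emph{$\A$-definable}.

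Classical modal logic is the case of the Boolean algebra $\two=\langle\{0,1\},\wedge,\vee,\neg\rangle$, with $\top$, $\bot$ and $\to$ as the usual abbreviations. For a classical valuation $U$ we write $U,w\models\theta$ when $\val{\theta}^U_w=1$.

\section{Translating finitely-valued formulas into classical formulas}\label{trans}

Let $\tau^*=\{p^a\mid p\in\tau,\ a\in A\}$. We decode an \emph{arbitrary} classical valuation $U$ of $\tau^*$ into an $\A$-valuation $dU$ of $\tau$ on the same frame:
\[
dU(p,w)=\sup\{a\in A\mid U,w\models p^a\}.
\]
Every $\A$-valuation $V$ is of the form $dU$: make $p^a$ true at $w$ exactly when $V(p,w)=a$.

\begin{Lem}[Decoding Lemma]\label{dec}
For each $\f\in\Fm_\A(\tau)$ and $a\in A$ there is a formula $\is{\f}{a}\in\Fm_\two(\tau^*)$ such that, on every frame, for every classical valuation $U$ and every world $w$,
\[
U,w\models\is{\f}{a}\quad\text{iff}\quad\val{\f}^{dU}_w=a.
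\]
\end{Lem}

\begin{proof}
We use induction on $\f$, for all $a$ at once. It suffices to find finitely many classical formulas whose truth values at $w$ determine $\val{\f}^{dU}_w$, by a rule independent of the frame, $U$ and $w$. Then $\is{\f}{a}$ is the disjunction of those rows of their truth table for which the rule gives $a$.
\begin{itemize}
\item For a variable $p$, take the $p^b$ with $b\in A$. The rule is the definition of $dU$.
\item For ${\circ}(\psi_1,\dots,\psi_n)$, take the $\is{\psi_i}{b}$ with $i\le n$ and $b\in A$. They determine the values of the $\psi_i$ at $w$, to which we apply ${\circ}^\A$.
\item For $\Diamond\psi$ or $\Box\psi$, take the $\Diamond\is{\psi}{b}$ with $b\in A$. They determine the set
\[
\{b\in A\mid U,w\models\Diamond\is{\psi}{b}\}=\{\val{\psi}^{dU}_v\mid Rwv\},
\]
of which we take the supremum or the infimum.\qedhere
\end{itemize}
\end{proof}

The translation is computed from the tables of $\A$ and does not increase modal depth. For instance, the last case reads
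\[
\is{\Box\psi}{a}\;=\;\bigvee_{\substack{X\subseteq A\\ \inf X=a}}\Bigl(\bigwedge_{b\in X}\Diamond\is{\psi}{b}\wedge\bigwedge_{b\in A\setminus X}\neg\Diamond\is{\psi}{b}\Bigr).
\]

\section{Modal frame definability}\label{main}

\subsection{From $\A$-definability to $\two$-definability}\label{one}

\begin{Thm}[{cf.~\cite{Tho} and \cite[Thm.~5]{BCN}}]\label{first}
Let $\A$ be a finite lattice algebra and $\f\in\Fm_\A(\tau)$. For every frame $\F$,
\[
\F\models_\A\f\quad\text{iff}\quad\F\models_\two\is{\f}{1}.
\]
Hence every $\A$-definable class of frames is $\two$-definable.
\end{Thm}

\begin{proof}
By Lemma~\ref{dec}, $\is{\f}{1}$ is $\two$-valid in $\F$ iff $\f$ is globally true under every valuation of the form $dU$ on $\F$. These are all the $\A$-valuations on $\F$. For a set of formulas, translate each member.
\end{proof}

\subsection{From $\two$-definability to $\A$-definability}\label{two}

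Fix a unary term of $\A$, write it as $\neg x$, and put $\Red(\A)=\langle A,\wedge,\vee,\neg,0,1\rangle$. Classical formulas can then be read as members of $\Fm_\A(\tau)$.

\begin{Def}[{\cite[Def.~1]{BCN}}]\label{int}
$\A$ \emph{interprets a Boolean algebra via} a unary term $t$ if $t(1)=1$ and the relation $t(x)=t(y)$ is a congruence of $\Red(\A)$ whose quotient is a non-trivial Boolean algebra.
\end{Def}

Non-triviality is tacit in~\cite{BCN}; without it, a term with constant value $1$ would qualify. We use only the following consequence of the definition:
\begin{itemize}
\item[(H)] There is a non-empty set $H$ of homomorphisms $\Red(\A)\to\two$ such that, for all $x\in A$, $t(x)=1$ iff $h(x)=1$ for every $h\in H$.
\end{itemize}
Indeed, the quotient is isomorphic to $\two^k$ for some $k\ge1$. Let $H$ consist of the $k$ coordinates of the quotient map. They all send $x$ to $1$ iff $x$ is congruent to $1$, that is, iff $t(x)=t(1)=1$.

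\begin{Thm}[{cf.~\cite[Thm.~10]{BCN}}]\label{second}
Let $\A$ be a finite lattice algebra that interprets a Boolean algebra via $t$ or, more generally, satisfies \textup{(H)}. For every $\f\in\Fm_\two(\tau)$ and every frame $\F$,
\[
\F\models_\two\f\quad\text{iff}\quad\F\models_\A t(\f).
\]
\end{Thm}

\begin{proof}
As $A$ is finite, each $h\in H$ preserves the supremum and the infimum of every subset of $A$, the empty one included. So $h$ commutes with each clause in the evaluation of $\f$, and $h(\val{\f}^V_w)=\val{\f}^{h\circ V}_w$. By (H), therefore, $t(\f)$ is globally true under $V$ iff $\f$ is globally true under $h\circ V$ for all $h\in H$. As $V$ varies, the $h\circ V$ exhaust the classical valuations on $\F$, because $H$ is non-empty and its members are onto.
\end{proof}

Theorems~\ref{first} and~\ref{second} together give:

\begin{Cor}[{cf.~\cite[Cor.~11]{BCN}}]\label{same}
Under the hypothesis of Theorem~\ref{second}, a class of frames is $\A$-definable iff it is $\two$-definable. The same holds for definability by a single formula.
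\end{Cor}

\subsection{Which algebras are covered?}\label{examples}

The next argument adapts the familiar description of the maximal filters of a finite residuated lattice by idempotents (see~\cite{GJKO} for background).

\begin{Pro}\label{alg}
Let $\A$ be a finite lattice algebra with $n\ge2$ elements. Suppose that it has term operations $\cdot$ and ${\sim}$ such that $\langle A,\cdot,1\rangle$ is a commutative monoid, $\cdot$ is monotone, and
\[
xy=0\quad\text{iff}\quad y\le{\sim}x.
\]
Then \textup{(H)} holds for $\neg x={\sim}(x^n)$ and $t(x)=\neg\neg x$.
\end{Pro}

\begin{proof}
Since $xy\le x$, the powers of $x$ decrease, so $x^n$ is idempotent. Let $E$ be the set of minimal non-zero idempotents, which is non-empty because $1$ is idempotent. For $e\in E$, the element $ex^n$ is an idempotent below $e$. So it is $e$ or $0$, and it is $e$ exactly when $e\le x$. Hence
\begin{equation}\label{neg}
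e\not\le x\quad\text{iff}\quad ex^n=0\quad\text{iff}\quad e\le\neg x.
\end{equation}
Define $h_e\colon A\to\{0,1\}$ by $h_e(x)=1$ iff $e\le x$. This map preserves $\wedge$, $0$, $1$ and, by \eqref{neg}, $\neg$. For $\vee$, suppose that $e\not\le x$ and $e\not\le y$. Then $ex^n=ey^n=0$, so we can choose $i,j\ge0$ with $z=ex^iy^j\ne0$ and $i+j$ maximal. Now $zx=zy=0$ gives $x\vee y\le{\sim}z$, while $ze=z\neq0$ gives $e\not\le{\sim}z$. Thus $e\not\le x\vee y$.

Finally, $\neg y=1$ iff $y^n=0$. As $y^n$ is the greatest idempotent below $y$, this holds iff no $e\in E$ lies below $y$. For $y=\neg x$, by \eqref{neg}, this says that $t(x)=1$ iff $h_e(x)=1$ for all $e\in E$.
\end{proof}

\begin{Exm}
Corollary~\ref{same} now applies to every non-trivial finite pseudocomplemented lattice: take $xy=x\wedge y$ and let ${\sim}$ be the pseudocomplement. It also applies to every non-trivial finite commutative integral residuated lattice with the constant $0$: take ${\sim}x=x\to0$. This includes the finite Heyting, MV- and BL-algebras.

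The choice of $\neg$ matters. The involutive negation of the three-element MV-chain has a fixed point, so no map to $\two$ preserves it. For the same reason, the negation in \cite[Ex.~8]{BCN} should be read as the pseudocomplement.
\end{Exm}

\subsection{The Goldblatt--Thomason theorem and other consequences}\label{related}

For $\A=\two$, the following statement is the theorem of Goldblatt and Thomason \cite[Thm.~8]{GT}. As in~\cite{BCN}, Corollary~\ref{same} transfers it to $\A$.

\begin{Cor}
Under the hypothesis of Theorem~\ref{second}, an elementary class of frames is $\A$-definable iff it reflects ultrafilter extensions and is closed under generated subframes, disjoint unions and bounded morphic images.
\end{Cor}

\begin{Rmk}
Both translations also preserve and reflect global consequence over any class of frames, with no additional premises. For the first, $\is{\f}{1}$ is globally true under $U$ iff $\f$ is globally true under $dU$, and $d$ is onto. For the second, use the equivalence in the proof of Theorem~\ref{second} and note that a classical valuation, read as a map $V$ into $\{0,1\}\subseteq A$, equals $h\circ V$ for all $h\in H$ at once.
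\end{Rmk}

\begin{Rmk}
In \cite[Thm.~5]{BCN} the class $\A$-defined by $\f$ is classically defined by a particular guarded formula. We have not needed that formula, but decoding shows its correctness as well. It is built from
\begin{gather*}
T^a(p)=p^a,\qquad
T^a({\circ}(\psi_1,\dots,\psi_n))=\bigvee_{{\circ}^\A(b_1,\dots,b_n)=a}\ \bigwedge_{i}T^{b_i}(\psi_i),\\
T^a(\Diamond\psi)=\Bigl(\bigvee_{\substack{X\subseteq A\\ \sup X=a}}\ \bigwedge_{b\in X}\Diamond T^b(\psi)\Bigr)\wedge\Box\bigvee_{b\le a}T^b(\psi),
\end{gather*}
and from $T^a(\Box\psi)$, which has $\inf$ and $\ge$ in place of $\sup$ and $\le$. Let $G$ say that, for each variable $p$ of $\f$, exactly one $p^a$ holds, and let $r$ be the modal depth of $T^1(\f)$. The formula is
\[
\f^*=\Bigl(\bigwedge_{m\le r}\Box^mG\Bigr)\to T^1(\f).
\]

Let $\psi$ be a subformula of $\f$, let $T^a(\psi)$ have depth at most $k$, and let $G$ hold under $U$ at all worlds at most $k$ steps from $w$. Then $U,w\models T^a(\psi)$ iff $\val{\psi}^{dU}_w=a$, by induction on $\psi$. For a variable this follows from $G$ at $w$, and the clause for a connective is its truth table. The clause for $\Diamond$ says that $a$ bounds the values at the successors from above and is the supremum of some of them, that is, that $a$ is their supremum. The clause for $\Box$ is dual.

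Consequently $\F\models_\A\f$ implies $\F\models_\two\f^*$. The converse holds because the preimage under $d$ chosen in \S\ref{trans} satisfies $G$ everywhere.
\end{Rmk}

\section{Conclusion}\label{con}

Both results rest on the fact that validity in a frame passes along a surjection between valuations. The same fact shows that the hypothesis of Corollary~\ref{same} is not necessary, a point left open in \cite[\S4.2]{BCN}. Let $\A$ be the five-element lattice with three atoms, with $\neg0=1$ and $\neg x=0$ for $x\ne0$. A lattice homomorphism from $\A$ to $\two$ identifies two atoms, hence their meet $0$ and their join $1$. So (H) fails for every choice of terms, and $\A$ interprets no Boolean algebra. Now replace each variable $p$ of a classical formula $\f$ by $\neg p$. The value of the resulting formula under $V$ is the classical value of $\f$ under $\neg\circ V$, and every classical valuation has this form. Together with Theorem~\ref{first}, this shows that $\A$ and $\two$ define the same classes of frames. We do not know an exact description of the finite lattice algebras with this property.

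\end{document}
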